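\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\bra{\langle}
\def\ket{\rangle}
\def\e{\varepsilon}
\def\a{\alpha}
\def\tr{{\rm tr}\,}
\def\Nt{N_{\rm tot}}

\begin{document}

\title{Universal adiabatic holonomies from a single drive in qubit circuits with fixed couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the amplitude and phase of one microwave drive suffice for universal adiabatic holonomic computation, with polynomial overhead, on any number of qubits attached to a three-level coupler by fixed, unequal couplings. We determine the holonomy group exactly. A three-qubit member of this family, proposed earlier as a source of SU(2) holonomies, turns out to be abelian, and a fourth qubit repairs it.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:INTRO}

A quantum state carried slowly around a loop in the space of control parameters comes back transformed in a way that depends on the shape of the loop. For a single level the transformation is the phase of Berry and Simon \cite{BERRY}. For a degenerate level it is the unitary matrix of Wilczek and Zee \cite{WZ}. Zanardi and Rasetti showed that such holonomies can serve as universal quantum gates \cite{HQC}, and many implementations have followed \cite{REVIEW}, including several for Josephson circuits \cite{JOSEPHSON}.

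Our starting point is the proposal of Galiautdinov \cite{G2009}, in which three phase qubits with fixed couplings are steered by a single drive. It encodes one qubit, needs two exactly equal couplings, and obtains each gate in a basis chosen for that gate. The efficient many-qubit adiabatic schemes known to us use a number of controls that grows with the register \cite{SCALABLE,WASSNER}. The recent architecture of Wassner {\it et al.} \cite{WASSNER}, for example, has four real controls per qubit and a switchable interaction. General results on holonomy groups \cite{HQC,LUCARELLI,ZANARDI2026} leave open whether a given constrained family is universal, and at what cost. Theel {\it et al.} \cite{THEEL} found non-commuting holonomies numerically in a many-body zero-energy space with two controls, but with a gap that narrows as the system grows.

Here we keep the single drive and the fixed couplings and let the register have $n$ qubits. The zero-energy level is then exactly $2^n$-fold degenerate for arbitrary coupling strengths. In Sec.~\ref{sec:SYSTEM} we show that, for distinct couplings, its holonomy group is U($2^n$), or SO($2^n$) if the coupler is symmetric. In Sec.~\ref{sec:GATES} we show that any quantum circuit is realized in polynomial time, in one fixed basis, while the drive amplitude varies by only a factor of two. To our knowledge this is the first efficient universal adiabatic holonomic scheme with two real controls in total. Two is the minimum, since one control gives at most a cyclic group.

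Several ingredients are known. The degeneracy comes from the usual counting of dark states in a bipartite coupling scheme \cite{DARK}. For a symmetric coupler without detuning, our Hamiltonian is the spin-1 XX central spin model. Its undriven zero-energy states were found by Tang {\it et al.} \cite{TANG}, and its integrability in a transverse field was studied in Ref.~\cite{DENADAI}. In ordinary, non-geometric control, Arenz {\it et al.} \cite{ARENZ} showed that unequal couplings make a spin bath controllable through its central spin, and efficient computation with few controls is known for spin chains \cite{KAY}. Our task is to obtain such control from parallel transport alone.

We use the following conventions. Let ${\cal H}(b)$ have an isolated zero eigenvalue of constant multiplicity, and let the columns of the matrix $\Psi(b)$ be an orthonormal basis of its kernel. Adiabatic transport around a loop ${\cal C}$ takes $\Psi v$ to $\Psi U_{\cal C}v$, where
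\begin{equation}
U_{\cal C}={\cal P}\exp\Big\{-\oint_{\cal C}{\cal A}\Big\},\qquad
{\cal A}=\Psi^\dagger d\Psi .
\end{equation}
There is no dynamical phase. The matrices $U_{\cal C}$ of all piecewise smooth loops with a given base point form the holonomy group. By the Ambrose--Singer theorem \cite{AS}, this is a Lie group whose Lie algebra is spanned by the values of the curvature, transported to the base point along all paths.

\section{Star-coupled multipartite system and its holonomies}
\label{sec:SYSTEM}

Consider a driven coupler with levels $|0\ket,|1\ket,|2\ket$ and a register of $n$ qubits with Pauli matrices $X_j,Y_j,Z_j$ and $\sigma_j^\pm=(X_j\pm iY_j)/2$. The drive frequency equals the qubit frequency and one half of the coupler's $0\to2$ frequency. In the rotating wave approximation,
\begin{align}
{\cal H}(b)&=J|1\ket\bra1|+\big[(|1\ket\bra0|+\kappa|2\ket\bra1|)\,Q+{\rm h.c.}\big],\nonumber\\
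Q&=b+S,\qquad S=\sum_{j=1}^n g_j\sigma_j^- .
\label{eq:H}
\end{align}
The detuning $J$, the ratio $\kappa>0$ of the two transition matrix elements, and the couplings $g_j>0$ are constants. The only control is the complex drive amplitude $b=e^{i\phi}/\e$. We abbreviate
\begin{align}
&s=(1+\kappa^2)^{-1/2},\quad c=\kappa s,\quad \nu=c^2-s^2,\nonumber\\
&\lambda=2\nu/3,\quad \a_j=g_j^2,\quad G=\textstyle\sum_j g_j,\nonumber\\
&N=\textstyle\sum_j\sigma_j^+\sigma_j^-,\quad \Nt=N+|1\ket\bra1|+2|2\ket\bra2| .
\end{align}
Thus $|\lambda|<2/3$, and $\lambda=0$ exactly when $\kappa=1$.

The symmetric case $\kappa=1$ can be built from capacitively coupled two-level qubits. Take two qubits $A,B$ with Hamiltonian
\begin{equation}
(\sigma_A^++\sigma_B^+)\,Q/\sqrt2+J\sigma_A^+\sigma_B^-+{\rm h.c.}
\label{eq:PAIR}
\end{equation}
Their singlet decouples, with energy $-J$, and their triplet obeys Eq.~(\ref{eq:H}). The circuit of Ref.~\cite{G2009} is the case $n=1$, with $b=(B_x-iB_y)/\sqrt2$ and $g_1=\sqrt2g$.

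Since ${\cal H}(e^{i\phi}b)=e^{i\phi\Nt}{\cal H}(b)e^{-i\phi\Nt}$, it is enough to find the spectrum at $\phi=0$. Put
\begin{align}
&u=1+\e S,\qquad D=(su,\;cu^\dagger),\nonumber\\
&M=DD^\dagger=s^2uu^\dagger+c^2u^\dagger u .
\end{align}
The block of ${\cal H}$ leading from coupler levels $0,2$ to level $1$ is $|b|D/s$. As $S$ is nilpotent, $u$ is invertible and $M>0$ for all real $\e$. The singular value decomposition of $D$ then gives $2^n$ zero modes, which span $\ker D$, and the nonzero energies $J/2\pm(J^2/4+|b|^2\mu/s^2)^{1/2}$, where $\mu$ runs over the eigenvalues of $M$. So the degeneracy is exactly $2^n$ for every $b\ne0$ and all couplings. For $|b|>G$, the bound $\|S\|\le G$ shows that the gap is at least
\begin{equation}
\sqrt{J^2/4+(|b|-G)^2/s^2}-|J|/2 ,
\label{eq:GAP}
\end{equation}
which depends on the register only through $G$.

Define a frame $\Psi(\e)=(\psi_0,\psi_2)^T$, whose entries are operators on the register, by
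\begin{equation}
\Psi'=-D^\dagger M^{-1}D'\,\Psi,\qquad \Psi(0)=(c,-s)^T,
\label{eq:FRAME}
\end{equation}
where the prime is $d/d\e$. Then $(D\Psi)'=0$, so $D\Psi=0$, $\Psi^\dagger\Psi'=0$ and $\Psi^\dagger\Psi=1$. The frame is real analytic for all real $\e$. Extending it by $\Psi(\e,\phi)=e^{i\phi\Nt}\Psi(\e)e^{-i\phi N}$, we get
\begin{align}
&{\cal A}_\e=0,\qquad {\cal A}_\phi=i\,e^{i\phi N}a(\e)\,e^{-i\phi N},\nonumber\\
&a(\e)=\Psi(\e)^\dagger\Nt\Psi(\e)-N .
\label{eq:CONNECTION}
\end{align}

Our first result is the following. {\it Let the drive range over any nonempty connected open set of nonzero values of $b$, however small. If the $g_j$ are pairwise distinct, the holonomy group is}
\begin{equation}
{\rm Hol}=
\begin{cases}
{\rm U}(2^n), & \kappa\ne1,\\
{\rm SO}(2^n), & \kappa=1.
\end{cases}
\label{eq:HOL}
\end{equation}
{\it If two couplings coincide, it is reducible.} Here SO($2^n$) is taken in a real basis specified in step (5) below. The last statement is immediate: if $g_j=g_k$, the exchange of qubits $j$ and $k$ commutes with $S$ and $N$, hence with ${\cal A}$. We derive Eq.~(\ref{eq:HOL}) in five steps.

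(1) {\it Expand the connection.} From $[u,N]=u-1$ and $D\Psi=0$ we find
\begin{equation}
D\Nt\Psi=-s\psi_0+c\psi_2,\quad \e D'\Psi=-s\psi_0-c\psi_2 .
\end{equation}
Inserting Eq.~(\ref{eq:FRAME}) into $a'=\Psi^\dagger\Nt\Psi'+{\rm h.c.}$ therefore gives
\begin{equation}
\e a'=-2\big(s^2\psi_0^\dagger M^{-1}\psi_0-c^2\psi_2^\dagger M^{-1}\psi_2\big).
\label{eq:CURV}
\end{equation}
Solve $D\Psi=0$ by writing $\psi_0=cu^{-1}w$ and $\psi_2=-s(u^\dagger)^{-1}w$. Then
\begin{equation}
\e a'=-2s^2c^2\,w^\dagger(uMu^\dagger)^{-1}\,V\,(u^\dagger Mu)^{-1}w,
\label{eq:CURV2}
\end{equation}
with $V=u^\dagger Mu-uMu^\dagger$. Introduce
\begin{equation}
\Lambda=[S^\dagger,S]=\sum_j\a_jZ_j ,
\end{equation}
together with $x=S+S^\dagger$ and $y=S-S^\dagger$. Because $u^\dagger u=uu^\dagger+\e^2\Lambda$,
\begin{align}
V/\e^2&=\{uu^\dagger,\Lambda\}+\e^2\Lambda^2+s^2u\Lambda u^\dagger+c^2u^\dagger\Lambda u\nonumber\\
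&=3\Lambda+\tfrac32\e\{x,\Lambda\}-\tfrac12\nu\e[y,\Lambda]+O(\e^2).
\end{align}
Both inverses in Eq.~(\ref{eq:CURV2}) equal $1-2\e x+O(\e^2)$. The condition $\Psi^\dagger\Psi'=0$ at $\e=0$ gives $w'(0)=c^2S+s^2S^\dagger$, so $w=1+\frac12\e(x+\nu y)+O(\e^2)$. Multiplying out,
\begin{equation}
\frac{a'}{2s^2c^2}=-3\e\Lambda+\e^2\big(3\{x,\Lambda\}+2\nu[y,\Lambda]\big)+O(\e^3).
\end{equation}
Now $\{x,\Lambda\}=2\sum_{j\ne k}g_j\a_kX_jZ_k$, $[y,\Lambda]=2\sum_jg_j\a_jX_j$, and $4s^2c^2=1-\nu^2$. Hence
\begin{equation}
a(\e)=2s^2+(1-\nu^2)\big(-\tfrac34\e^2\Lambda+\e^3\Gamma\big)+O(\e^4),
\label{eq:EXPANSION}
\end{equation}
where
\begin{align}
\Gamma&=\sum_jg_j(E_j^++E_j^-),\nonumber\\
E_j^\pm&=\sigma_j^\pm\Big(\lambda\a_j+\sum_{k\ne j}\a_kZ_k\Big).
\end{align}

Suppose first that the base point has $\phi=0$. The curvature on that ray is $ia'(\e)$, and transport along the ray is trivial. The holonomy algebra thus contains $ia'(\e)$ for all $\e$ in an interval. A linear functional that vanishes on these values vanishes, by analyticity, on every Taylor coefficient of $ia'$ at $\e=0$. So the algebra contains all these coefficients, including $i\Lambda$ and $i\Gamma$. Let $\mathfrak g$ be the complex Lie algebra generated by $\Lambda$ and $\Gamma$. It is closed under adjoints, and its anti-Hermitian elements lie in the holonomy algebra. For a base point with $\phi\neq0$ everything is conjugated by $e^{i\phi N}$, which preserves the algebras found below.

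(2) {\it Extract one- and two-qubit generators.} We have
\begin{equation}
[\Lambda,E_j^\pm]=\pm2\a_jE_j^\pm .
\label{eq:WEIGHTS}
\end{equation}
These $2n$ eigenvalues are distinct, so each $E_j^\pm$ is a polynomial in $[\Lambda,\cdot\,]$ applied to $\Gamma$ and lies in $\mathfrak g$. For $n=1$ we already have $Z_1$, and also $\sigma_1^\pm$ if $\lambda\ne0$.

For $n\ge2$, each $E_j^\pm$ still involves the whole register. Fix $j\ne k$ and put
\begin{align}
&\rho=\sum_{l\ne j,k}\a_lZ_l,\quad p_j=\rho+\lambda\a_j,\quad p_k=\rho+\lambda\a_k,\nonumber\\
&\tau_+=\a_j+\a_k,\qquad \tau_-=(\a_j^2+\a_k^2)/\tau_+ ,
\end{align}
so that $E_j^\pm=\sigma_j^\pm(p_j+\a_kZ_k)$ and $E_k^\pm=\sigma_k^\pm(p_k+\a_jZ_j)$. We must eliminate $\rho$. For any polynomials $p,q,\tilde p,\tilde q$ in $\rho$, the rule $Z\sigma^\pm=\pm\sigma^\pm=-\sigma^\pm Z$ gives
\begin{align}
[\sigma_j^\pm(p+qZ_k),\sigma_k^+(\tilde p+\tilde qZ_j)]&=2(q\tilde p\mp p\tilde q)\sigma_j^\pm\sigma_k^+,\nonumber\\
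[\sigma_j^\mp(p+qZ_k),\sigma_j^\pm\sigma_k^+]&=\sigma_k^+(q\mp pZ_j).
\end{align}
The first identity shows that $\mathfrak g$ contains
\begin{equation}
P_\pm=\frac{[E_j^\pm,E_k^+]}{2(\a_k\mp\a_j)}=(\rho+\lambda\tau_\pm)\,\sigma_j^\pm\sigma_k^+ .
\label{eq:P}
\end{equation}
Since $\tau_+-\tau_-=2\a_j\a_k/\tau_+$ and $\tau_++\tau_--2\a_k=2\a_j^2/\tau_+$, the second shows that it contains
\begin{align}
F_k&=\frac{\tau_+}{2\a_j\a_k}\big([E_j^-,P_+]+[E_j^+,P_-]-2\a_kE_k^+\big)\nonumber\\
&=\sigma_k^+\big[\lambda\a_j-(\tau_++\lambda p_j)Z_j\big].
\label{eq:F}
\end{align}
If $\lambda=0$, this is $-\tau_+\sigma_k^+Z_j$.

If $\lambda\ne0$, let $F_j$ be the same expression with $j$ and $k$ exchanged. We find $[F_j,F_k]=2\lambda(\a_k-\a_j)(\tau_++\lambda\rho)\sigma_j^+\sigma_k^+$, and therefore
\begin{equation}
\frac{[F_j,F_k]-\lambda^2[E_j^+,E_k^+]}{2\lambda(1-\lambda^2)(\a_k^2-\a_j^2)}=\sigma_j^+\sigma_k^+ .
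\end{equation}
With $d=\lambda(\a_j-\a_k)$, it follows that $\mathfrak g$ contains
\begin{align}
W_k=F_k-\lambda[E_j^-,\sigma_j^+\sigma_k^+]&=\sigma_k^+(d-\tau_+Z_j),\nonumber\\
[W_j^\dagger,\sigma_j^+\sigma_k^+]&=\sigma_k^+(-\tau_++dZ_j),
\label{eq:W}
\end{align}
where $W_j=\sigma_j^+(-d-\tau_+Z_k)$. As $|d|<2\tau_+/3$, these two equations can be solved for $\sigma_k^+$ and $\sigma_k^+Z_j$.

In both cases, then, $\mathfrak g$ contains $Z_jX_k$, $Z_jY_k$ and, through their commutator, $Z_k$. For $\kappa\ne1$ it also contains $X_k$ and $Y_k$.

(3) {\it Generate the remaining Pauli strings} (cf.\ Ref.~\cite{WIERSEMA}). Call a string odd if it has an odd number of factors $Z$. Odd strings of weight one or two lie in $\mathfrak g$. Let $P$ be an odd string of higher weight, with a $Z$ at site $j$, and let $k$ be another site of its support. Choose $T\in\{Z_jX_k,Z_jY_k\}$ to differ from $P$ at $k$. Then $T$ anticommutes with $P$, the product $TP$ is a multiple of an odd string of lower weight, and $[T,TP]=2P$. By induction $\mathfrak g$ contains all odd strings. Every other string except the identity is a multiple of the commutator of an odd string with some $X_k$ or $Y_k$. For $\kappa\ne1$ the holonomy algebra thus contains $su(2^n)$.

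(4) {\it Obtain the overall phase for $\kappa\ne1$.} Take the trace of Eq.~(\ref{eq:CURV}), using $\Psi\Psi^\dagger=1-D^\dagger M^{-1}D$ and $2M=\{u,u^\dagger\}+\nu\e^2\Lambda$. With $C=[u,M^{-1}]=\e^2\Lambda+O(\e^3)$,
\begin{align}
\e\,\tr a'&=2\nu\,\tr\big(M^{-1}-u^\dagger M^{-1}uM^{-1}\big)\nonumber\\
&=\nu\,\tr\big(C^\dagger C+\nu\e^2\Lambda M^{-2}\big)\nonumber\\
&=\nu(1-\nu^2)\,\e^4\,\tr\Lambda^2+O(\e^5).
\end{align}
The last line uses the fact that $\Lambda$ is trace-orthogonal to $1$, $x$, $x^2$ and $\{S,S^\dagger\}$. The holonomy algebra thus has an element of nonzero trace, so it is all of $u(2^n)$.

(5) {\it Bound the group for $\kappa=1$.} Let $\Theta_r$ be complex conjugation followed by $X_1\cdots X_n$. This antiunitary operator has $\Theta_r^2=1$, preserves each $X_j$ and $Y_j$, and reverses each $Z_j$. In an orthonormal basis fixed by $\Theta_r$, the unitaries commuting with it are the real orthogonal matrices. Their Lie algebra is spanned by $i$ times the odd strings, so step (3) gives ${\rm Hol}\supseteq{\rm SO}(2^n)$.

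Let $\Theta$ be $\Theta_r$ combined with the exchange $|0\ket\leftrightarrow|2\ket$. It takes $Q$ to $Q^\dagger$, and so commutes with ${\cal H}(b)$ for all $b$ and with parallel transport. The relation $\Theta\Psi=-e^{-2i\phi}\Psi\Theta_r$ holds at $\e=0$, hence along every ray. Every holonomy therefore commutes with $\Theta_r$. Its determinant is $\pm1$ and does not change when the loop is deformed in the punctured $b$ plane. Any loop can be deformed into a number of turns around a large circle, and the holonomy of one turn tends to $e^{-2\pi ia(0)}=1$. The determinant is thus $+1$, which proves Eq.~(\ref{eq:HOL}).

For the circuit of Ref.~\cite{G2009}, Eq.~(\ref{eq:HOL}) gives SO(2). Contrary to the conclusion drawn there, all its holonomies at a given base point commute. The formulas of that paper confirm this. In its notation, the precession angle is set by $A=-1/2+3g^2/B^2+\dots$, in agreement with Eq.~(\ref{eq:EXPANSION}). The precession axis has tilt $\arctan(2gB^3/L)$, with $B$-derivative $4gB^2A'/K$. This is exactly the rate of the radial rotation $U_Y$, which undoes the tilt on the way back to the base point. The identity $U_Y^{-1}U_{XZ}U_Y=U_{XZ}U_Y^2$ stated there fails for the part of $U_{XZ}$ proportional to the unit matrix.

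There are two minimal repairs. A fourth two-level qubit ($n=2$, $\kappa=1$) gives ${\rm SO}(4)\supset{\rm SU}(2)$. Alternatively, one qubit and one asymmetric three-level coupler ($n=1$, $\kappa\ne1$) give U(2), with no couplings to match.

The physical assumptions behind Eq.~(\ref{eq:H}) should be kept in mind. The register qubits must be resonant and must not couple directly to one another. A single-element coupler needs its $2\to3$ transition to be negligible. This is not so for a weakly anharmonic junction, whose level $3$ is detuned by only about $3|J|$. The pair coupler of Eq.~(\ref{eq:PAIR}) avoids this difficulty, but each register qubit must then couple equally to $A$ and $B$, as in Ref.~\cite{G2009}.

\section{Designing efficient geometric gates}
\label{sec:GATES}

Equation (\ref{eq:HOL}) does not bound the length of the loops, which could be exponential in $n$ even for a one-qubit gate. We now construct loops of polynomial length.

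Fix $\kappa$, $J/G$ and $R/G\ge20$. Take $b=R$ as the base point and the columns of $\Psi(\e_R)$, $\e_R=1/R$, as the computational basis for all gates. A {\it sector} is the following loop: raise the amplitude from $R$ to a value $1/\e\le2R$, advance the phase by $\theta\in[-2\pi,2\pi]$, lower the amplitude to $R$, and return the phase to zero. By Eq.~(\ref{eq:CONNECTION}), transport along an arc from $0$ to $\theta$ is $e^{i\theta N}e^{-i\theta h(\e)}$, where
\begin{equation}
h(\e)=N+a(\e)=\Psi^\dagger\Nt\Psi,\qquad\|h\|\le n+2 .
\end{equation}
The holonomy of a sector is therefore exactly
\begin{equation}
U(\e,\theta)=e^{i\theta h(\e_R)}\,e^{-i\theta h(\e)} .
\label{eq:SECTOR}
\end{equation}

Let $\delta G^2$ be the smallest of the numbers $\a_j$ and $|\a_j-\a_k|$, $j\ne k$. For example, $g_j=g(1+j/n)$ has $\delta\ge1/(4n^3)$.

Our second result is the following. {\it Let $\delta>0$ and $\kappa\ne1$. Any circuit of $L$ one- and two-qubit gates on the $n$ logical qubits is reproduced, up to a phase and within $\eta$ in operator norm, by a sequence of ${\rm poly}(n,L,1/\delta,1/\eta)$ sectors. A total time $G^{-1}{\rm poly}(n,L,1/\delta,1/\eta)$ suffices for this accuracy, nonadiabatic errors included. For $\kappa=1$ the same holds for circuits on $n-1$ qubits, acting in the subspace $Z_n=+1$.}

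Set $G=1$. Call a Hermitian operator $O$ of polynomially bounded norm {\it efficient} if, for all real $t$ and all $\eta>0$, the unitary $e^{-itO}$ lies within $\eta$ of a product of ${\rm poly}(n,1/\delta,|t|,1/\eta)$ sector holonomies. Call a general operator efficient if its real and imaginary Hermitian parts are. We use the standard product formulas \cite{LLOYD}. For Hermitian $O_l$ and $\beta=\sum_l\|O_l\|$,
\begin{equation}
\Big\|e^{-it\sum_lO_l}-\Big(\prod_le^{-itO_l/K}\Big)^K\Big\|\le\frac{t^2\beta^2}{K}.
\label{eq:TROTTER}
\end{equation}
For $t>0$ and $\xi=\sqrt{t/K}$, the $K$th power of $e^{-i\xi O_1}e^{-i\xi O_2}e^{i\xi O_1}e^{i\xi O_2}$ differs from $e^{-t[O_1,O_2]}$ by at most an absolute constant times $t^{3/2}\beta^3/\sqrt K$.

Errors in a product of unitaries at most add. Hence commutators of efficient operators are efficient, and so are linear combinations with polynomially many terms and polynomially bounded coefficients. These rules may be nested to any depth that is independent of $n$. It is also enough to approximate $O$ within $\eta/(2|t|)$ by such a combination, whose size may be polynomial in $|t|/\eta$. The construction has four steps.

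(1) {\it Synthesize $\Lambda$ and $\Gamma$.} These are multiples of the Taylor coefficients $h_2,h_3$ of $h$ at infinite drive. We recover them by extrapolation from the allowed amplitudes.

Continue Eq.~(\ref{eq:FRAME}) to complex $\e$, reading $u^\dagger$ as $1+\e S^\dagger$. For $|\e|\le1/4$ we have $\|M-1\|\le9/16$, $\|M^{-1}\|\le16/7$, $\|D^\dagger\|\le5/4$ and $\|D'\|\le1$. Hence $\Psi$ is analytic in this disk, with $\|\Psi\|\le e^{5/7}$. The continuation $h(\e)=\Psi(\bar\e)^\dagger\Nt\Psi(\e)$ therefore has norm below $5(n+2)$.

For $m\ge3$, let $f$ be the polynomial of degree at most $m$ that agrees with $h$ at $\e_l=\e_R(m+l)/(2m)$, $l=0,\dots,m$. With $\omega(\e)=\prod_l(\e-\e_l)$, Hermite's formula reads
\begin{equation}
h(\e)-f(\e)=\frac1{2\pi i}\oint_{|\zeta|=1/4}\frac{\omega(\e)}{\omega(\zeta)}\,\frac{h(\zeta)\,d\zeta}{\zeta-\e}.
\end{equation}
For $|\e|\le\e_R\le1/20$ we have $|\e-\e_l|\le1/10$, while $|\zeta-\e_l|$ and $|\zeta-\e|$ are at least $1/5$. So $\|h-f\|\le4(n+2)2^{-m}$ there. For $p=2,3$, the coefficient of $\e^p$ in $f$ has the form $\sum_lc_lh(\e_l)$, with real $c_l$ and $\sum_lc_l=0$. Cauchy's estimate gives
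\begin{equation}
\Big\|h_p-\sum_lc_l\,[h(\e_l)-h(\e_R)]\Big\|\le\frac{4(n+2)R^p}{2^m}.
\label{eq:EXTRAP}
\end{equation}
In the variable $\e/\e_R$, the $l$th Lagrange polynomial has a numerator whose coefficients are at most $2^m$ in modulus, and a denominator of modulus $l!\,(m-l)!/(2m)^m$. Thus
\begin{equation}
\sum_l|c_l|\le R^p\,(8m)^m/m!\le R^p\,22^m .
\end{equation}
Choose the smallest $m$ for which the right side of Eq.~(\ref{eq:EXTRAP}) is below $\eta/(2|t|)$. Then $22^m$ is polynomial in $n$ and $|t|/\eta$. By Eq.~(\ref{eq:SECTOR}), the sequence of sectors
\begin{equation}
\Big[\prod_lU(\e_l,\,tc_l/K)\Big]^K
\end{equation}
is a product of the form (\ref{eq:TROTTER}) for the sum in Eq.~(\ref{eq:EXTRAP}). It approximates $e^{-ith_p}$ within $\eta$ for polynomially large $K$. Hence $\Lambda$ and $\Gamma$ are efficient.

(2) {\it Address one qubit.} As in the control of inhomogeneous ensembles \cite{LI}, the unequal couplings serve as labels. By Eq.~(\ref{eq:WEIGHTS}), the average
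\begin{equation}
\frac1K\sum_{l=0}^{K-1}e^{-il\a_j}\,e^{il\Lambda/2}\,\Gamma\,e^{-il\Lambda/2}
\end{equation}
multiplies the term $g_kE_k^\pm$ of $\Gamma$ by $K^{-1}\sum_le^{il\chi}$, where $\chi=\pm\a_k-\a_j$. This factor is $1$ for $E_j^+$. For all other terms $\delta\le|\chi|\le2$, so its modulus is at most $\pi/(K\delta)$. Since $\|E_k^\pm\|\le1$, the average lies within $2\pi/(K\delta)$ of $g_jE_j^+$. An exponential of $e^{il\Lambda/2}\Gamma e^{-il\Lambda/2}$ is a product of three exponentials supplied by step (1). Taking $K$ polynomially large shows that $E_j^+$ and its adjoint $E_j^-$ are efficient.

(3) {\it Build the gates.} Equations (\ref{eq:P})--(\ref{eq:W}) use a fixed number of commutators and linear combinations, whatever the value of $n$. Their coefficients are polynomial in $1/\delta$. For $\kappa\ne1$ they make $X_k$, $Y_k$, $Z_k$ and $Z_jX_k$ efficient, and at most two further commutators give any other two-qubit Pauli string. Up to a phase, a one- or two-qubit gate is $e^{-iO}$, with $O$ a combination of at most fifteen such strings with bounded coefficients. We implement each gate to accuracy $\eta/(2L)$.

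For $\kappa=1$ and distinct $j,k<n$, the operators $X_kZ_n$, $Y_kZ_n$, $Z_k$ and $Z_jX_k$ are efficient and commute with $Z_n$. On the subspace $Z_n=+1$ they act as $X_k$, $Y_k$, $Z_k$ and $Z_jX_k$, and the same argument applies.

(4) {\it Choose the speed.} We follow Kato's argument \cite{KATO}. Traverse one side of a sector uniformly in time $T$, and let a dot denote the derivative with respect to the rescaled time in $[0,1]$. Let ${\cal U}$ be the true propagator and $\Phi$ the parallel-transported frame. Then ${\cal H}\Phi=0$ and $\dot\Phi={\cal H}\,\Xi$, with $\Xi=-{\cal H}^{-2}\dot{\cal H}\Phi$, the inverse being taken off the kernel. Hence
\begin{equation}
({\cal U}^\dagger\Phi)^{\textstyle\cdot}={\cal U}^\dagger{\cal H}\,\Xi=(iT)^{-1}\,\dot{\cal U}^\dagger\,\Xi .
\end{equation}
Integration by parts gives
\begin{equation}
\|{\cal U}(1)\Phi(0)-\Phi(1)\|\le\frac{2\max\|\Xi\|+\max\|\dot\Xi\|}{T}.
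\end{equation}
The numerator is bounded in terms of $\|\dot{\cal H}\|$, $\|\ddot{\cal H}\|$ and the gap (\ref{eq:GAP}), all of which have bounds independent of $n$. For a sequence of $K$ sectors, $T=O(K/\eta)$ keeps the total nonadiabatic error below $\eta/2$. The whole loop takes time $O(K^2/\eta)$, which completes the proof.

Input and output need no entangling operations. For real $\e<1/G$ we have $\|D^\dagger M^{-1}\|=\|M^{-1}\|^{1/2}\le(1-\e G)^{-1}$, so Eq.~(\ref{eq:FRAME}) yields
\begin{equation}
\|\Psi(\e_R)-\Psi(0)\|\le G/(R-G)\le1/19 .
\end{equation}
Every logical state $\Psi(\e_R)v$ is therefore close to the state $(c|0\ket-s|2\ket)\otimes v$. One may prepare a product state of this form and measure the bare qubits at the end. Doing so adds at most $2G/(R-G)$ to the norm error, for any $n$ and $L$, and this can be reduced by raising $R$.

These bounds are statements about scaling. The polynomials have high degree, and the loops must be computed from known values of the $g_j$. If the drive amplitude is limited, the average coupling must also decrease as $1/n$, which costs a further factor of order $n$ in time. We make no claim that the sequences fit within present coherence times.

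\section{Conclusion}
\label{sec:CONCLUSION}

A register attached by fixed couplings to one driven three-level coupler has an exactly degenerate zero-energy level as large as the register's Hilbert space. With distinct couplings its holonomy group is U($2^n$), reduced to SO($2^n$) by an antiunitary symmetry when the coupler is a symmetric pair of qubits. That symmetry makes the three-qubit circuit abelian, but costs a larger circuit only one logical qubit. In both cases any quantum computation can be encoded, with polynomial overhead, in a single closed curve traced by the amplitude and phase of one drive.

\end{document}
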